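\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsthm,amsmath,amsfonts,amssymb}
\usepackage[left=2.5cm,right=2.5cm,top=2cm,bottom=2cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\cl}{\operatorname{cl}}
\newcommand{\scl}{\operatorname{scl}}

\begin{document}

\title{Algebraic irrational stable commutator length \\ from a linear recurrence}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Fournier-Facio and Lodha that a group of type $F_\infty$ can have every non-negative element of $\frac12\mathbf{Z}[\tau]$ as a stable commutator length, where $\tau=\frac{\sqrt5-1}{2}$. Our group is an HNN extension of a product of two free groups, and has an aspherical presentation with six generators and eight relations. The same method realizes every non-negative real algebraic number in some group with a finite classifying space.
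\end{abstract}

\section{Introduction}

Let $G$ be a group with commutator subgroup $G'$. For $g\in G'$, write $\cl(g)$ for the least number of commutators whose product is $g$. The \emph{stable commutator length} of $g$ is $\scl(g):=\lim_{n\to\infty}\cl(g^n)/n$. It extends by homogeneity to elements with a positive power in $G'$, and is infinite on all others. We write $\scl(G)$ for its set of values, and refer to \cite{calegari} for background. \\

It is not known which numbers arise in this way from finitely presented groups. The values are rational in free groups \cite{free} and in many graphs of groups \cite{gog}, while recursively presented groups give exactly the non-negative right-computable numbers \cite{heuer}. Zhuang \cite{zhuang} obtained the first irrational values in finitely presented groups, as rotation numbers of circle homeomorphisms. These were transcendental, and Calegari asked whether an algebraic irrational can occur \cite[Question 5.47]{calegari}. Fournier-Facio and Lodha answered this as follows.

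\begin{theorem}[Fournier-Facio--Lodha \cite{FFL1,FFL2}]
\label{thm:main}
Let $\tau=\frac{\sqrt5-1}{2}$. There is a group $G$ of type $F_\infty$, in particular finitely presented, such that every non-negative element of $\frac12\mathbf{Z}[\tau]$ belongs to $\scl(G)$.
\end{theorem}

Their example is a central extension of the golden ratio Thompson group $T_\tau$. The proof in \cite{FFL1} starts from Cleary's theorem that the interval group $F_\tau$ is of type $F_\infty$ \cite{cleary}, Brown's finiteness criterion, and structural results on the commutator subgroups of $F_\tau$ and $T_\tau$. It then establishes uniform simplicity of $T_\tau'$ and reduces $\scl$ to rotation numbers. In \cite{FFL2} this reduction goes instead through the second bounded cohomology of $T_\tau$. A quadratic irrational rotation number was later found in a Stein--Thompson group as well \cite{BHM}.

We prove Theorem \ref{thm:main} with a different group, which needs none of this theory:
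\begin{equation}
\label{eq:pres}
G=\left\langle a_1,b_1,a_2,b_2,s,t \ \middle|\
\begin{array}{l}
[a_1,a_2]=[a_1,b_2]=[b_1,a_2]=[b_1,b_2]=1,\\[2pt]
s^{-1}a_1s=a_1^3a_2^3,\quad s^{-1}b_1s=b_1^3b_2^3,\\[2pt]
t^{-1}a_2t=a_1^3,\quad t^{-1}b_2t=b_1^3
\end{array}
\right\rangle .
\end{equation}
This is an HNN extension of a product of two free groups along free subgroups, so it comes with a finite two-dimensional classifying space. Its relations force the values of any homogeneous quasimorphism on a certain sequence of commutators to satisfy a Fibonacci recurrence. These values are bounded, and the bounded solutions of the recurrence are geometric sequences of ratio $\tau$. This gives an upper bound on $\scl$, and one explicit quasimorphism gives the matching lower bound. The only results we quote are Bavard duality, basic properties of quasimorphisms, and the standard classifying space of an HNN extension.

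In Section \ref{s:further} we change the recurrence and obtain all non-negative real algebraic numbers, which answers the closing question of \cite{FFL1}. \\

Two of our tools are due to others, and we reprove the cases we need. The quasimorphism of Lemma \ref{lem:psi} is one of Rolli's split quasimorphisms \cite{rolli}, with weights chosen to make it an eigenvector of an endomorphism. Lemma \ref{lem:cut} is a dual form of one inequality in Chen and Heuer's formula for $\scl$ of vertex group elements \cite{CH}, and is proved by the surface cutting argument used there and in \cite{gog}. Also, conjugating two embeddings into a direct product is familiar from the proof of Higman's embedding theorem, and a syllable count on a word with exponents $1,1,-2$ is used for another purpose in \cite[Section 1.3]{whistler}.

\section{Preliminaries}

Our convention for commutators is $[g,h]=g^{-1}h^{-1}gh$. Throughout, $F$ is the free group on $a$ and $b$.

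\subsection{Stable commutator length}

A function $\phi:G\to\mathbf{R}$ is a \emph{quasimorphism} if its \emph{defect} $D(\phi):=\sup_{g,h}|\phi(g)+\phi(h)-\phi(gh)|$ is finite. It is \emph{homogeneous} if $\phi(g^n)=n\phi(g)$ for all $g\in G$ and $n\in\mathbf{Z}$. We use the following standard facts \cite[Chapter 2]{calegari}.
\begin{enumerate}
\item For any quasimorphism $\phi$, the \emph{homogenization} $\overline{\phi}(g):=\lim_{n\to\infty}\phi(g^n)/n$ is a homogeneous quasimorphism, and $D(\overline{\phi})\le 2D(\phi)$.
\item A homogeneous quasimorphism $\phi$ is constant on conjugacy classes, is additive on commuting elements, and satisfies $|\phi([g,h])|\le D(\phi)$ for all $g,h$.
\end{enumerate}

\begin{theorem}[Bavard duality \cite{bavard}, {\cite[Theorem 2.70]{calegari}}]
\label{thm:bavard}
If $g\in G'$, then $\scl(g)$ is the supremum of $|\phi(g)|/(2D(\phi))$ over the homogeneous quasimorphisms $\phi$ on $G$ with $D(\phi)>0$, an empty supremum being $0$.
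\end{theorem}

\subsection{HNN extensions}
\label{ss:hnn}

Let $P=F^k$ be a direct power of $F$, and let $\iota_j,\kappa_j:F\to P$ be finitely many pairs of injective homomorphisms. They define the HNN extension
$$G=\langle P,\ t_j \mid t_j^{-1}\iota_j(g)t_j=\kappa_j(g)\text{ for all $j$ and all } g\in F\rangle .$$
Let $R$ be a wedge of two circles and let $Y=R^k$. For each $j$, attach a cylinder $R\times[0,1]$ to $Y$ along cellular maps inducing $\iota_j$ and $\kappa_j$ at its two ends, and call the resulting finite complex $X$. Then $X$ is a classifying space for $G$, and $P$ embeds in $G$ \cite[Theorem 1B.11]{hatcher}. In particular, $G$ is of type $F_\infty$.

A quasimorphism defined only on $P$ bounds $\scl$ in $G$ from below, provided that it respects the new relations.

\begin{lemma}[cf.\ Chen--Heuer \cite{CH}]
\label{lem:cut}
Let $\Psi$ be a homogeneous quasimorphism on $P$ with $D(\Psi)\le 1$ and $\Psi\circ\iota_j=\Psi\circ\kappa_j$ for all $j$. Then $\scl_G(g)\ge\frac12|\Psi(g)|$ for every $g\in P\cap G'$.
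\end{lemma}

\begin{proof}
We show that $|\Psi(g)|\le 2m-1$ whenever $g\in P$ is a product of $m\ge1$ commutators in $G$. Applying this to the powers of $g$ proves the lemma.

There is a map to $X$ from the oriented surface $S$ of genus $m$ with one boundary circle, sending $\partial S$ to a loop in $Y$ that represents $g$. Make it transverse to the union $M$ of the middle levels $R\times\{\frac12\}$ of the cylinders, so that the preimage of $M$ is a finite union of disjoint circles. Among all such maps, take one with the fewest circles. Then none of the circles bounds a disc in $S$. Indeed, the cylinders are $\pi_1$-injective in $X$, so the image of such a circle would be null-homotopic in its cylinder. We could then redefine the map on a slightly larger disc so that this disc misses $M$, leaving fewer circles.

Cut $S$ along the circles. The pieces map to $X\setminus M$, which deformation retracts to $Y$, so their oriented boundary circles determine conjugacy classes in $P$. Let $\Sigma$ be a piece, of genus $h$ and with $\ell\ge1$ boundary circles. It is not a disc, so $\ell+h\ge2$. Suitable representatives of its boundary classes satisfy a relation
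$$c_1\cdots c_\ell\,[u_1,v_1]\cdots[u_h,v_h]=1$$
in $P$. Move the last of these $\ell+h$ factors to the right-hand side, and apply the defect bound $\ell+h-2$ times and the commutator bound $h$ times. This gives
$$|\Psi(c_1)+\dots+\Psi(c_\ell)|\le \ell+2h-2=-\chi(\Sigma).$$

Now sum over the pieces. The two sides of each cut represent $\iota_j(u)$ and $\kappa_j(u)^{-1}$ for some $j$ and some $u\in F$, so their contributions cancel. Only $\partial S$ remains, and hence $|\Psi(g)|\le-\chi(S)=2m-1$.
\end{proof}

\section{The golden ratio HNN extension}

Let $\alpha:F\to F$ be the injective endomorphism with $\alpha(a)=a^3$ and $\alpha(b)=b^3$, and let
$$w:=[a^{-1}b,\,aba]=b^{-2}a^{-2}baba.$$

\begin{definition}
\label{def:G}
Let $G$ be the HNN extension of $P=F\times F$ with stable letters $s,t$ and relations
$$s^{-1}(g,1)s=(\alpha(g),\alpha(g)),\qquad t^{-1}(1,g)t=(\alpha(g),1)\qquad(g\in F).$$
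\end{definition}

This is the group \eqref{eq:pres}. We will compute $\scl$ on the elements $(w^p,w^q)\in G'$, using the identity $\tau+\tau^2=1$.

\subsection{The upper bound}

\begin{proposition}
\label{prop:upper}
For all $p,q\in\mathbf{Z}$ we have $\scl_G(w^p,w^q)\le\frac12|p\tau+q\tau^2|$.
\end{proposition}

\begin{proof}
Let $\phi$ be a homogeneous quasimorphism on $G$. For $n\ge0$, put $x_n:=\phi(\alpha^n(w),1)$ and $y_n:=\phi(1,\alpha^n(w))$. These are values on commutators, so they are bounded. The two factors of $P$ commute, so the relations of $G$ give
$$x_n=x_{n+1}+y_{n+1},\qquad y_n=x_{n+1}.$$
Hence $y_n-\tau x_n=-\tau(y_{n+1}-\tau x_{n+1})$, and therefore
$$y_0-\tau x_0=(-\tau)^n(y_n-\tau x_n)\longrightarrow0.$$
So $y_0=\tau x_0$. Since $x_0+y_0=\phi(w,w)$, we get $x_0=\tau\phi(w,w)$ and $y_0=\tau^2\phi(w,w)$. Finally, $(w,w)$ is a commutator, so
$$|\phi(w^p,w^q)|=|p\tau+q\tau^2|\,|\phi(w,w)|\le|p\tau+q\tau^2|\,D(\phi).$$
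Theorem \ref{thm:bavard} completes the proof.
\end{proof}

\subsection{The lower bound}

\begin{lemma}
\label{lem:psi}
For every $\lambda\in(0,1)$ there is a homogeneous quasimorphism $\psi$ on $F$ such that
$$D(\psi)\le1,\qquad \psi(w)=1,\qquad \psi\circ\alpha=\lambda\psi.$$
\end{lemma}

\begin{proof}
Define an odd function $f:\mathbf{Z}\setminus\{0\}\to[-1,1]$ by
$$f(3^nm):=\pm\lambda^n\qquad\text{for } n\ge0 \text{ and } m\equiv\pm1 \pmod 3.$$
Each $g\in F$ is uniquely a product of \emph{syllables}, that is, of nontrivial powers of $a$ and of $b$ in alternation. Following Rolli \cite{rolli}, let $\psi_0(g)$ be the sum of the values of $f$ on the exponents of these syllables.

When two elements are multiplied, some syllables cancel in inverse pairs, and then at most two syllables merge into one. The cancelling pairs contribute $0$ because $f$ is odd, and the merger changes the sum by at most $3$. So $D(\psi_0)\le3$. Since $\alpha$ triples every exponent, $\psi_0\circ\alpha=\lambda\psi_0$. For $n\ge1$, the element $w^n$ has $6n$ syllables, all with exponent congruent to $1$ modulo $3$, so $\psi_0(w^n)=6n$. Thus $\psi:=\frac16\overline{\psi_0}$ has the three properties.
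\end{proof}

\begin{proposition}
\label{prop:lower}
For all $p,q\in\mathbf{Z}$ we have $\scl_G(w^p,w^q)\ge\frac12|p\tau+q\tau^2|$.
\end{proposition}

\begin{proof}
Take $\psi$ from Lemma \ref{lem:psi} with $\lambda=\tau$, and set $\Psi(g,h):=\tau\psi(g)+\tau^2\psi(h)$. This is a homogeneous quasimorphism on $P$ of defect at most $\tau+\tau^2=1$. For every $g\in F$,
$$\Psi(\alpha(g),\alpha(g))=\tau\psi(g)=\Psi(g,1),\qquad \Psi(\alpha(g),1)=\tau^2\psi(g)=\Psi(1,g).$$
So Lemma \ref{lem:cut} applies, and $\Psi(w^p,w^q)=p\tau+q\tau^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Subsection \ref{ss:hnn}, the group $G$ of Definition \ref{def:G} has a finite classifying space, so it is of type $F_\infty$. By Propositions \ref{prop:upper} and \ref{prop:lower},
$$\scl_G(w^p,w^q)=\tfrac12|p\tau+q\tau^2|=\tfrac12|q+(p-q)\tau|.$$
As $p$ and $q$ range over $\mathbf{Z}$, this takes every non-negative value in $\frac12\mathbf{Z}[\tau]$.
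\end{proof}

\section{Further examples}
\label{s:further}

Fournier-Facio and Lodha asked whether all algebraic integers are values of $\scl$ in finitely presented groups \cite[Section 4]{FFL1}. Using more direct factors, we can impose other recurrences, and show that being real and non-negative is the only restriction.

\begin{theorem}
Every real algebraic number $\xi\ge0$ is the stable commutator length of an element in a group with a finite classifying space.
\end{theorem}

\begin{proof}
Let $K=\mathbf{Q}(\xi)\subset\mathbf{R}$ have degree $d$. Since $K$ is dense in $K\otimes_{\mathbf{Q}}\mathbf{R}\cong\mathbf{R}^{r_1}\times\mathbf{C}^{r_2}$, there is $\lambda\in K\cap(0,1)$ with $|\sigma(\lambda)|>1$ for every embedding $\sigma:K\to\mathbf{C}$ other than the inclusion. No such $\sigma$ fixes $\lambda$, so $K=\mathbf{Q}(\lambda)$. Clear denominators in the minimal polynomial of $\lambda$, and write the result as
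$$\mu(z)=\sum_{j=1}^{\ell}z^{m_j}-\sum_{j=1}^{\ell'}z^{n_j},$$
allowing repeated exponents. Both sums are nonempty because $\lambda>0$. Choose an integer $k\ge\max\{d,\ell,\ell'\}$ such that $2k\xi=\sum_{i=0}^{d-1}c_i\lambda^i$ with all $c_i\in\mathbf{Z}$.

Let $e_1,\dots,e_k:F\to F^k$ be the inclusions of the factors, and define injective homomorphisms $\iota,\kappa:F\to F^k$ by
$$\iota(g):=\prod_{j=1}^{\ell}e_j(\alpha^{m_j}(g)),\qquad \kappa(g):=\prod_{j=1}^{\ell'}e_j(\alpha^{n_j}(g)).$$
Let $H$ be the HNN extension of $F^k$ given by the pairs $(\iota,\kappa)$ and $(e_1,e_j)$ for $2\le j\le k$. It has a finite classifying space. We claim that $\scl_H(v)=\xi$, where
$$v:=\prod_{i=0}^{d-1}e_{i+1}(\alpha^i(w))^{c_i}\in H'.$$

Let $\phi$ be a homogeneous quasimorphism on $H$, and put $x_n:=\phi(e_j(\alpha^n(w)))$, which does not depend on $j$. The element $(\alpha^n(w),\dots,\alpha^n(w))$ is a commutator, so $k|x_n|\le D(\phi)$. Since $\phi\circ\iota=\phi\circ\kappa$, the sequence $(x_n)_{n\ge0}$ satisfies the linear recurrence with characteristic polynomial $\mu$. The roots of $\mu$ are simple, and all except $\lambda$ have modulus greater than $1$, so boundedness forces $x_n=\lambda^nx_0$. Thus $|\phi(v)|=2k\xi|x_0|\le2\xi D(\phi)$, and Theorem \ref{thm:bavard} gives $\scl_H(v)\le\xi$.

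Conversely, take $\psi$ from Lemma \ref{lem:psi} and set $\Psi(g_1,\dots,g_k):=\frac1k\sum_j\psi(g_j)$. Then $D(\Psi)\le1$, the functions $\Psi\circ e_j$ all coincide, and $\Psi\circ\iota-\Psi\circ\kappa=\frac1k\mu(\lambda)\psi=0$. Since $\Psi(v)=2\xi$, Lemma \ref{lem:cut} gives $\scl_H(v)\ge\xi$.
\end{proof}

The dimension of these classifying spaces grows with $k$, whereas two dimensions sufficed for Theorem \ref{thm:main}. This leaves the following question.

\begin{question}
Is every non-negative real algebraic number a value of $\scl$ in the fundamental group of a finite aspherical $2$-complex?
\end{question}

\end{document}
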